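# A short proof of Thiel's theorem on inductive limits of projective C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thiel proved that a separable C\*-algebra has trivial shape if and only if it is an inductive limit of projective C\*-algebras. We give a short proof from textbook facts. If $A$ has trivial shape and is a quotient of a free C\*-algebra $F$, we show that $A$ is the limit of a sequence of endomorphisms of $F$ itself. The proof uses neither the Loring–Shulman theorem on cones nor an approximate intertwining. It gives all of Thiel's equivalent conditions, with better bounds on the number of generators.

## 1. Introduction

Morphisms are \*-homomorphisms and inductive systems are sequential. We write $\operatorname{gen}(A)\in\{1,2,\dots,\infty\}$ for the least number of self-adjoint generators of $A$.

**Theorem 1.** *For a separable C\*-algebra $A$, the following are equivalent.*

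1. *$A$ has trivial shape.*
2. *Every semiprojective morphism $D\to A$ is null-homotopic.*
3. *$A$ is the limit of a system with projective connecting morphisms.*
4. *$A$ is the limit of a system with null-homotopic connecting morphisms.*
5. *$A$ is a limit of finitely generated projective C\*-algebras $P_n$ with $\operatorname{gen}(P_n)\le \operatorname{gen}(A)$.*
6. *$A$ is a limit of finitely generated cones.*
7. *$A$ is a limit of contractible C\*-algebras.*
8. *$A$ is a limit, with surjective connecting morphisms, of separable projective C\*-algebras $P_n$ with $\operatorname{gen}(P_n)\le 2\operatorname{gen}(A)$.*

This is Thiel's theorem [T1, Theorem 4.4 and Corollary 4.9], except that he has $\operatorname{gen}(A)+1$ in (5), and his algebras in (8) are infinitely generated.

### Previous work

Thiel's proof has three stages.

* Blackadar's shape systems and the homotopy continuity theorem of Effros–Kaminker and Blackadar [B1, EK] show that $A$ is a limit of cones.
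* Each cone is a limit of projectives, by Loring and Shulman [LS, Theorem 7.4]. This rests on a presentation of cones by homogeneous relations and on their lifting theorem for softened homogeneous relations.
* A limit of limits of projectives is a limit of projectives. This is proved by an approximate intertwining [T1, Proposition 3.5 and Theorem 3.12].

Thiel later proved an analogue for limits of semiprojective algebras, using homogeneous presentations of mapping cylinders [T2]. Blackadar [B2] gave another proof of the corollary that contractible semiprojective algebras are projective, but his argument does not give the limit decomposition. Shulman [S1, S2] used homogeneous presentations to prove asymptotic lifting theorems for cones and for homotopies. I know of no earlier proof of Thiel's theorem that avoids lifting homogeneous relations or avoids approximate intertwining.

### What is new

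We replace all three stages by a direct proof of the following stronger form of the hard implication. Let $F_d$ be the universal C\*-algebra generated by $d$ self-adjoint contractions, $1\le d\le\infty$.

**Theorem 2.** *Let $A$ have trivial shape and let $q\colon F_d\to A$ be surjective. Then there are endomorphisms $\alpha_n$ of $F_d$ with $q\alpha_n=q$ such that $q$ induces an isomorphism*
$$\varinjlim\big(F_d\xrightarrow{\alpha_1}F_d\xrightarrow{\alpha_2}\cdots\big)\cong A .$$

The idea is to keep the algebra fixed and shrink the kernel of $q$. The only projective algebras needed are then the free ones, so there are no polynomial relations to lift. Since $q\alpha_n=q$ holds exactly, there is nothing to intertwine.

The complete proof of Theorem 2 consists of the three short lemmas of Section 3. Section 4 derives the remaining parts of Theorem 1. No result of [T1], [T2], [LS], [S1] or [S2] is used.

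The analytic device in Lemma 4 is not new. It is the formula of Connes and Higson [CH], and it is close to Voiculescu's proof that cones are quasidiagonal [V]. The resulting approximate liftability of cones appears in [P, Lemma 6.1] and [S1]. We prove the form we need directly.

## 2. Conventions and standard facts

Spaces of morphisms carry the point-norm topology. The cone over $B$ is $CB=C_0((0,1],B)$. A morphism $D\to CB$ is the same as a path in $\operatorname{Hom}(D,B)$ that starts at $0$, and the endpoint of such a path is called *null-homotopic*. An algebra is *contractible* if its identity map is null-homotopic. Cones are contractible.

A morphism $\varphi\colon D\to B$ is *projective* if, for every morphism $\sigma\colon B\to E/I$, the composite $\sigma\varphi$ lifts to a morphism into $E$. It is *semiprojective* if, whenever $I=\overline{\bigcup_k I_k}$ for ideals $I_1\subseteq I_2\subseteq\cdots$, every such composite lifts to some $E/I_k$. An algebra is (semi)projective if its identity map is.

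Morphisms out of a projective algebra are projective, and projective morphisms are semiprojective. Projective morphisms are also null-homotopic, because they lift through $\mathrm{ev}_1\colon CB\to B$. In particular, projective algebras are contractible.

A *shape system* for $A$ is a system with limit $A$ and semiprojective connecting morphisms. The shape of $A$ is the class of any such system up to homotopy intertwining of subsystems [B1]. *Trivial shape* is the shape of $0\to0\to\cdots$. Explicitly, as in [T1], $A$ has trivial shape if it has a shape system whose connecting morphisms are null-homotopic. We use only the following consequence:

> **(0)** $A$ is the limit of a system $(A_k)$ whose canonical morphisms $\gamma_k\colon A_k\to A$ are null-homotopic.

**Free algebras.** Let $x_1,x_2,\dots$ be the generators of $F_d$. The map $\varphi\mapsto(\varphi(x_i))_i$ identifies $\operatorname{Hom}(F_d,B)$ with the convex set of $d$-tuples of self-adjoint contractions in $B$, in the product topology. Every separable $A$ is a quotient of $F_{\operatorname{gen}(A)}$.

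Put $g(t)=\max(-1,\min(t,1))$. Applying $g$ to a self-adjoint lift shows that self-adjoint contractions lift to self-adjoint contractions. Hence $F_d$ is projective.

Beyond basic C\*-algebra theory, we need two textbook facts.

* **Quasicentral approximate units** [A, AP]. If $J$ is an ideal in a separable C\*-algebra $B$, there are positive contractions $u_n\in J$ such that $(1-u_n)b\to0$ for $b\in J$ and $[u_n,b]\to0$ for $b\in B$.
* **Commutative C\*-algebras are nuclear** [M, Chapter 6]. Thus every \*-homomorphism from the algebraic tensor product $C_0(0,1]\odot B$ to a C\*-algebra extends to $CB$.

## 3. Proof of Theorem 2

Fix a surjection $q\colon F=F_d\to A$ with kernel $J$. Given a finite set $S$ and $\varepsilon>0$, call a morphism $\varphi$ *$(S,\varepsilon)$-small* if $\|\varphi(s)\|<\varepsilon$ for all $s\in S$. This is an open condition on $\varphi$.

**Lemma 3.** *Suppose that $A$ satisfies (0). For every finite $S\subseteq J$ and $\varepsilon>0$, there is an $(S,\varepsilon)$-small morphism $H\colon F\to CA$ with $\mathrm{ev}_1H=q$.*

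*Proof.* Let $U\subseteq\operatorname{Hom}(F,A)$ be the open set of $(S,\varepsilon)$-small morphisms. We need a path in $U$ from $0$ to $q$. Since $q\in U$, there is a convex neighbourhood
$$V=\{\varphi:\|\varphi(x_i)-q(x_i)\|<\delta\text{ for }i=1,\dots,m\}\subseteq U .$$

For large $k$, the elements $q(x_1),\dots,q(x_m)$ are within $\delta$ of images of self-adjoint contractions in $A_k$. Sending any other generators to $0$, we obtain $\psi\colon F\to A_k$ with $\gamma_k\psi\in V$. In particular, $\gamma_k\psi$ is $(S,\varepsilon)$-small. By the definition of the norm in an inductive limit, we may compose $\psi$ with connecting morphisms, increasing $k$, so that $\psi$ itself is $(S,\varepsilon)$-small.

Composing $\psi$ with a null-homotopy of $\gamma_k$ gives a path in $U$ from $0$ to $\gamma_k\psi$. A line segment in $V$ continues this path to $q$. ∎

**Lemma 4.** *Let $H\colon F\to CA$ be a morphism with $\mathrm{ev}_1H=q$. Then there are endomorphisms $\theta_n$ of $F$ such that $q\theta_n=q$ and*
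$$\limsup_n\|\theta_n(x)\|\le\|H(x)\|\qquad(x\in F).$$

*Proof.* Let $E$ be the C\*-algebra of bounded sequences $(b_n)$ in $F$ for which $q(b_n)$ does not depend on $n$. It contains the ideal $c_0(J)$ of null sequences in $J$. The common value $q(b_n)$ defines a morphism $p\colon E/c_0(J)\to A$.

Let $(u_n)$ be a quasicentral approximate unit for $J$ in $F$. For $f\in C_0(0,1]$ and $b\in F$, with functional calculus in the unitization, we have:

* (a) $q\big(f(1-u_n)b\big)=f(1)q(b)$;
* (b) $\big([f(1-u_n),b]\big)_n\in c_0(J)$;
* (c) $\big(f(1-u_n)b\big)_n\in c_0(J)$ if $b\in J$.

These statements are clear when $f$ is a polynomial without constant term, and such polynomials are dense in $C_0(0,1]$.

By (a) and (b), the formula
$$f\otimes b\longmapsto\big(f(1-u_n)b\big)_n+c_0(J)$$
defines a morphism $CF\to E/c_0(J)$. By (c) it vanishes on $CJ$, so it induces a morphism $\Phi$ on $CF/CJ=CA$. By (a), $p\Phi=\mathrm{ev}_1$.

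Since $F$ is projective, $\Phi H$ lifts to a morphism $(\theta_n)_n\colon F\to E$. Then $q\theta_n=p\Phi H=q$, and $\limsup_n\|\theta_n(x)\|\le\|\Phi H(x)\|\le\|H(x)\|$. ∎

Let $\operatorname{End}(q)$ be the set of endomorphisms $\alpha$ of $F$ with $q\alpha=q$. Each of them maps $J$ into $J$. Call a subset $\mathcal E\subseteq\operatorname{End}(q)$ *shrinking* if it contains an $(S,\varepsilon)$-small element for every finite $S\subseteq J$ and every $\varepsilon>0$. Lemmas 3 and 4 give:

$$\text{If $A$ satisfies (0), then $\operatorname{End}(q)$ is shrinking.}\tag{$*$}$$

**Lemma 5.** *If $\mathcal E\subseteq\operatorname{End}(q)$ is shrinking, then there are $\alpha_n\in\mathcal E$ such that $q$ induces an isomorphism $\varinjlim(F,\alpha_n)\to A$.*

*Proof.* Let $(s_j)$ be a dense sequence in $J$. Choose $\alpha_n\in\mathcal E$ recursively so that
$$\|\alpha_n\alpha_{n-1}\cdots\alpha_k(s_j)\|<1/n\qquad(j,k\le n).$$
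This is possible because it only requires $\alpha_n$ to be small on a finite subset of $J$.

Let $L$ be the limit, with canonical morphisms $\iota_k\colon F\to L$. By construction, $\iota_k(J)=0$. Since $q\alpha_n=q$, there is a surjective morphism $\omega\colon L\to A$ with $\omega\iota_k=q$ for all $k$. If $\omega\iota_k(b)=0$, then $b\in J$, so $\iota_k(b)=0$. Thus $\omega$ is injective, hence isometric, on each $\iota_k(F)$. It is therefore isometric on $L$. ∎

Theorem 2 follows from $(*)$ and Lemma 5. Conversely, a system of projective algebras is a shape system with null-homotopic connecting morphisms. This already proves that a separable C\*-algebra has trivial shape if and only if it is an inductive limit of projective C\*-algebras.

## 4. Proof of Theorem 1

We show that (0)–(8) are equivalent. Let $d=\operatorname{gen}(A)$, and fix a surjection $q\colon F=F_d\to A$ with kernel $J$. The implications
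$$(5)\Rightarrow(1)\Rightarrow(4),\qquad(5)\Rightarrow(3)\Rightarrow(4),\qquad(6)\Rightarrow(7)\Rightarrow(4)\Rightarrow(0)$$
are immediate from Section 2. It remains to prove $(0)\Rightarrow(5)\Rightarrow(6)$ and $(0)\Rightarrow(8)\Rightarrow(2)\Rightarrow(0)$.

**(0) ⇒ (5).** If $d<\infty$, this is $(*)$ and Lemma 5.

Let $d=\infty$. Identify $F_m$ with the retract $C^*(x_1,\dots,x_m)$ of $F$, and put $F^\circ=\bigcup_mF_m$. The set $J\cap F^\circ$ is dense in $J$, because each map $F_m/(J\cap F_m)\to F/J$ is isometric. Let
$$\mathcal E=\{\alpha\in\operatorname{End}(q):\alpha(x_i)\in F^\circ\text{ for all }i\}.$$

Given $\alpha\in\operatorname{End}(q)$, approximate $\alpha(x_i)-x_i\in J$ by self-adjoint elements $z_i\in J\cap F^\circ$. Then $g(x_i+z_i)$ is a self-adjoint contraction in $F^\circ$ that lifts $q(x_i)$ and approximates $g(\alpha(x_i))=\alpha(x_i)$. So $\mathcal E$ is dense in $\operatorname{End}(q)$, and hence shrinking by $(*)$.

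Take $\alpha_n\in\mathcal E$ from Lemma 5, and choose $m_1<m_2<\cdots$ with $\alpha_n(F_{m_n})\subseteq F_{m_{n+1}}$. The limit of the subalgebras $F_{m_n}$ embeds in $\varinjlim(F,\alpha_n)=A$. Its image contains every $q(F_{m_n})$, so it is all of $A$.

**(5) ⇒ (6).** Let $A=\varinjlim(P_n,\varphi_n)$ as in (5). Lift the identity of $P_n$ to $\sigma_n\colon P_n\to CP_n$. As in [T1], the sequence
$$P_1\xrightarrow{\sigma_1}CP_1\xrightarrow{\varphi_1\mathrm{ev}_1}P_2\xrightarrow{\sigma_2}CP_2\longrightarrow\cdots$$
shows that $A=\varinjlim CP_n$.

For self-adjoint $a$, the elements $t\otimes a$ and $t^2\otimes a$ generate $C_0(0,1]\otimes C^*(a)$, by the Stone–Weierstrass theorem. Letting $a$ run through finitely many self-adjoint generators of $P_n$ gives a finite generating set for $CP_n$.

**(0) ⇒ (8).** We make endomorphisms surjective by doubling the variables, as is done for Hénon maps. Let $G=F_{2d}\supseteq F$ have generators $x_i,y_i$. Define $\rho\colon G\to F$ by $\rho(x_i)=\rho(y_i)=x_i$. For $\alpha\in\operatorname{End}(q)$ and $0<\delta<1$, define an endomorphism $\beta$ of $G$ by
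$$\beta(x_i)=(1-\delta)\alpha(x_i)+\delta y_i,\qquad \beta(y_i)=(1-\delta)\beta(x_i)+\delta x_i .$$
Both elements are convex combinations of self-adjoint contractions that $q\rho$ maps to $q(x_i)$. So $\beta$ is well defined and belongs to $\operatorname{End}(q\rho)$.

By the second formula, the image of $\beta$ contains every $x_i$, and hence $F$. By the first, it then contains every $y_i$. So $\beta$ is surjective.

Let $S\subseteq\ker(q\rho)$ be finite and $\varepsilon>0$. By $(*)$ we can choose $\alpha$ to be $(\rho(S),\varepsilon)$-small. Since $\beta\to\alpha\rho$ as $\delta\to0$, the morphism $\beta$ is $(S,\varepsilon)$-small for small $\delta$. Thus the surjective elements of $\operatorname{End}(q\rho)$ form a shrinking set. Lemma 5, applied to $q\rho\colon F_{2d}\to A$, gives (8).

**(8) ⇒ (2).** Since the connecting morphisms are surjective, $P_n=P_1/I_n$ and $A=P_1/\overline{\bigcup_nI_n}$ for an increasing sequence of ideals $I_n$. By definition, a semiprojective morphism $D\to A$ then factors through some $P_n$. As $P_n$ is contractible, the morphism is null-homotopic.

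**(2) ⇒ (0).** We use Blackadar's device of softening relations [B1]. Let $h$ be a strictly positive element of $J$, and let $J_n$ be the ideal generated by $(h-1/n)_+$. Then $A=\varinjlim F/J_n$, so it suffices to show that each quotient map $F/J_n\to A$ is semiprojective.

Given $\sigma\colon A\to E/\overline{\bigcup_kI_k}$, lift $\sigma q$ to $\lambda\colon F\to E$. Since $q(h)=0$, the image of $\lambda(h)$ in some $E/I_k$ has norm less than $1/n$. The resulting morphism $F\to E/I_k$ kills $(h-1/n)_+$. It therefore induces the required lift $F/J_n\to E/I_k$. ∎

## 5. Loring's conjecture and the generator bounds

The same lemmas give the main application in [T1, Theorem 5.6]. Recall that *weak* (semi)projectivity is defined like (semi)projectivity, except that the lift need only be correct up to a given $\varepsilon>0$ on a given finite set.

**Corollary 6** (Thiel). *A separable C\*-algebra $A$ is (weakly) projective if and only if it is (weakly) semiprojective and has trivial shape. In particular, $A$ is projective if and only if it is semiprojective and contractible.*

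*Proof.* Let $A$ be (weakly) semiprojective with trivial shape, and write $A=\varinjlim P_n$ as in (8). Then the identity of $A$ factors through some $P_n$; in the weak case, it does so up to any given tolerance on any given finite set. Since $P_n$ is projective, $A$ is (weakly) projective.

Conversely, (weak) projectivity clearly implies (weak) semiprojectivity. It remains to show that a weakly projective $A$ has trivial shape. Fix a surjection $q\colon F=F_d\to A$, and choose morphisms $\psi_n\colon A\to F$ with $q\psi_n\to\mathrm{id}_A$.

Let $S$, $\varepsilon$, $U$ and $V$ be as in Lemma 3 and its proof. For large $n$ we have $q\psi_nq\in V$. The morphism $q\psi_n$ is null-homotopic, since it factors through $F$. Precomposing a null-homotopy with $q$ gives a path from $0$ to $q\psi_nq$ consisting of morphisms that vanish on $S$. A segment in $V$ continues it to $q$. So the conclusion of Lemma 3 holds for $A$. By Lemmas 4 and 5, $A$ is a limit of copies of $F$, and so it has trivial shape.

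The last assertion follows because projective algebras are contractible, and contractible algebras satisfy (7). ∎

**The bound in (5) is sharp.** For $2\le d<\infty$, the algebra $C_0([0,1]^d\setminus\{0\})$ is contractible and has $d$ self-adjoint generators. Suppose it were a limit of algebras with at most $d-1$ self-adjoint generators. Applying $\operatorname{Hom}(-,\mathbb C)$ would express $[0,1]^d$ as an inverse limit of compact subsets of $\mathbb R^{d-1}$. This is impossible, since such a limit has covering dimension at most $d-1$.

**The bound in (8).** Thiel asks whether (8) holds with the bound $\operatorname{gen}(A)+1$ [T1, Question 6.1]. Our bound $2\operatorname{gen}(A)$ shows that finitely generated projective algebras suffice when $A$ is finitely generated. We do not settle the question itself.
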